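\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage[a4paper,top=1in,left=1.2in,right=1.2in,bottom=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Undecidability of simplicity for modules over\\ simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\g$ be a simple complex Lie algebra different from $\mathfrak{sl}_2$. We show that every recursively enumerable, Galois stable set of algebraic numbers is the set of reducibility points of a one-parameter family of $\g$-modules. It follows that $\mathfrak{sl}_2$ is the only simple Lie algebra whose simple modules can be recognized, or even listed, by an algorithm. The same obstruction appears among generalized Whittaker modules for $\mathfrak{gl}_{2n}$, and among modules over the $n$-th Weyl algebra, when $n\geq 3$.
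\end{abstract}

\section{Introduction}

Let $\g$ be a simple finite dimensional complex Lie algebra. For $\g=\mathfrak{sl}_2$, Block \cite{Bl} described all simple $\g$-modules in terms of irreducible ordinary differential operators. For every other $\g$ the classification problem has remained open, see the introductions of \cite{Ni,GKM}. Progress has come from particular classes of modules, among them:
\begin{itemize}
\item Whittaker modules \cite{Ko} and their generalizations \cite{BM};
\item Gelfand-Zeitlin modules \cite{DFO};
\item weight modules with finite dimensional weight spaces \cite{Mat}, and recently all weight modules over $\mathfrak{sl}_3$ \cite{GHN};
\item Nilsson's $\mathfrak{gl}_{2n}$-modules which are free of rank one over $\ca{U}(\mathfrak{gl}_n)$ \cite{Ni}.
\end{itemize}
Such results typically consist of a list of families together with a criterion telling which members are simple. For Verma modules, for instance, the exceptional parameters are given by integrality conditions. One may hope that a sufficiently long list of this kind will eventually contain all simple modules. We prove that this cannot happen unless $\g=\mathfrak{sl}_2$, because the exceptional parameters of a family can be as complicated as the halting problem.

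A \emph{presentation} is an $s\times r$ matrix $R$ over $\ca{U}(\g)$ whose entries have algebraic coefficients with respect to a Chevalley basis. It defines the module $M(R)=\ca{U}(\g)^r/\ca{U}(\g)^sR$. Two presentations $R_0,R_1$ of the same size define a \emph{pencil} of modules
\[M_c=M(R_0-cR_1),\qquad c\in\bb{C}.\]
The \emph{reducibility set} of the pencil is the set of all $c\in\bb{C}$ for which $M_c$ is not simple. Our main result determines all reducibility sets which consist of algebraic numbers.

\begin{thm}\label{introthm}
Let $\g$ be a semisimple Lie algebra with at least three positive roots. For a subset $S\subset\Qb$ the following are equivalent:
\begin{enumerate}[(a)]
\item $S$ is the reducibility set of a pencil of $\g$-modules;
\item $S$ is recursively enumerable, and is stable under $\operatorname{Gal}(\Qb/K)$ for some number field $K$.
\end{enumerate}
Moreover, the pencil can be chosen so that all $M_c$ have the same central character and $M_c$ has infinite length for each $c\in S$.
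\end{thm}

For example, there is a pencil of $\mathfrak{sl}_3$-modules in which $M_c$ is reducible precisely when $c$ is a prime number. Choosing a non-recursive set $S$ leads to the following dichotomy.

\begin{thm}\label{dichotomy}
For a simple Lie algebra $\g$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\g\simeq\mathfrak{sl}_2$;
\item there is an algorithm which decides, given a presentation $R$, whether $M(R)$ is simple;
\item there is an algorithm which prints a list of presentations of simple modules, repetitions allowed, such that every simple module of the form $M(R)$ is isomorphic to a module on the list.
\end{enumerate}
\end{thm}

Allowing complex parameters in the list does not help, see Remark~\ref{param}.

The modules of \cite{Ni} came from an attempt to describe the generalized Whittaker modules for the pair $(\ca{B},\mathfrak{gl}_{2n})$, that is, the modules on which the upper right $n\times n$ block $\ca{B}$ acts locally finitely. The obstruction is already present in this class.

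\begin{cor}\label{introcor}
Let $n\geq3$ and let $S$ be as in Theorem~\ref{introthm}(b). Then $S$ is the reducibility set of
\begin{itemize}
\item a pencil of generalized Whittaker modules for $(\ca{B},\mathfrak{gl}_{2n})$, on which $\ca{B}$ acts with generalized eigenvalues given by any prescribed matrix $Q\in GL_n(\Qb)$;
\item a pencil of modules over the $n$-th Weyl algebra.
\end{itemize}
\end{cor}

Our modules are global sections of non-holonomic twisted $\D$-modules on the flag variety. The first non-holonomic simple modules are due to Stafford \cite{St}. Bernstein and Lunts \cite{BL} introduced the method, which we use, of proving simplicity by showing that a characteristic hypersurface has few involutive subvarieties. The role of vector fields without invariant subvarieties was developed in \cite{Cou,Pe}. On the algorithmic side, homomorphisms between holonomic modules are computable \cite{TW}, while the existence of power series or polynomial solutions of linear partial differential equations in many variables is undecidable, by reduction from Hilbert's tenth problem \cite{DL,AP}. These last results give no information on simplicity, since the modules in question have many other quotients. We have to exclude all submodules and quotients except the intended ones, and we have to do it with only three variables. For the second point we use Minsky's counter machines \cite{Mi}, a standard tool in combinatorial algebra \cite{KS}. Our method does not cover $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ or the second Weyl algebra.

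The paper is organized as follows. In Section 2 we construct a pencil of differential operators in three variables which has a polynomial solution exactly when $c\in S$. In Section 3 we place this pencil at one point of the flag variety and add two terms of higher order. One of them makes the resulting module simple outside a divisor, and the other controls it along the divisor. This proves Theorem~\ref{introthm}. Section 4 contains the proofs of Theorem~\ref{dichotomy} and Corollary~\ref{introcor}.

\section{Machines and differential operators}

\subsection{Setup}
Modules and varieties are complex unless we say otherwise, and $\bb{N}=\{0,1,2,\ldots\}$. Elements of $\Qb\subset\bb{C}$ are encoded in the usual way, so that field operations and factorization of polynomials are computable. A set is \emph{recursively enumerable} if some algorithm prints exactly its elements. The same presentation $R$ defines both $M(R)$ and a module over $\Qb$, which we call its $\Qb$-form.

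\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $M(R)$ is simple if and only if its $\Qb$-form is simple. Also, $M(R)\simeq M(R')$ if and only if the $\Qb$-forms are isomorphic.
\item The set of $R$ such that $M(R)$ is not simple is recursively enumerable.
\item The set of pairs $(R,R')$ such that $M(R)\simeq M(R')$ is recursively enumerable.
\end{enumerate}
\end{lemma}
\begin{proof}
By Quillen's lemma \cite{Qu}, a simple module over $\Qb$ has only scalar endomorphisms, so it stays simple after extension of scalars. The converse is clear. An isomorphism, its inverse, and the identities showing that they are well defined and mutually inverse are given by finitely many matrices over $\ca{U}(\g)$. Once the degrees of the entries are bounded, this is a finite system of polynomial equations over $\Qb$. It has a solution in $\Qb$ if it has one in $\bb{C}$. This proves (a), and a search for such matrices proves (c).

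Membership in a finitely generated submodule of $\ca{U}(\g)^r$ is decidable by Gr\"obner bases \cite{KW}. So we can test whether $M(R)=0$, and we can search for a nonzero element of the $\Qb$-form which does not generate it. This proves (b).
\end{proof}

\subsection{Rational operators}
Let $V=\bb{C}[u_1,u_2,u_3]=\bigoplus_d V_d$, graded by degree. Let $\ca{E}$ be the unital $\Qb$-algebra of operators on $V$ generated by the $E_{ij}=u_i\,\partial/\partial u_j$. We call a rectangular matrix of operators on $V$ \emph{rational} if it equals $FG^{-1}F'$, where $F,G,F'$ are matrices over $\ca{E}$ and $G$ is a square matrix acting bijectively. Rational matrices preserve the grading. The next lemma is the usual description of a rational closure, see \cite[Chapter 7]{Co}.

\begin{lemma}\label{closure}
Sums and products of rational matrices are rational, and so is the inverse of a bijective square rational matrix. A matrix is rational if and only if its entries are.
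\end{lemma}
\begin{proof}
For sums use a block diagonal $G$. For products we have
\[F_1G_1^{-1}F_1'\,F_2G_2^{-1}F_2'=\begin{pmatrix}F_1&0\end{pmatrix}\begin{pmatrix}G_1&-F_1'F_2\\0&G_2\end{pmatrix}^{-1}\begin{pmatrix}0\\F_2'\end{pmatrix}.\]
If $FG^{-1}F'$ is bijective, then so is $\left(\begin{smallmatrix}G&-F'\\F&0\end{smallmatrix}\right)$, and the lower right block of its inverse is $(FG^{-1}F')^{-1}$. The last statement follows by multiplying with constant matrices and adding.
\end{proof}

For $1\leq a\leq d$ put $[a]_d=u_1^au_3^{d-a}$, and put $[a]_d=0$ for $a>d$. For a prime $p$ define
\[\pi[a]_d=[a]_d,\qquad \mu_p[a]_d=[pa]_d,\qquad \mu_p^T[a]_d=\begin{cases}[a/p]_d&\text{if }p\mid a,\\0&\text{otherwise,}\end{cases}\]
for $1\leq a\leq d$, and let these three operators annihilate all other monomials. Thus $\mu_p^T$ is the transpose of $\mu_p$ in the monomial basis.

\begin{lemma}\label{mu}
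The operators $\pi$, $\mu_p$ and $\mu_p^T$ are rational.
\end{lemma}
\begin{proof}
For $i\neq j$ the rational operator $\tau_{ij}=(E_{jj}+1)^{-1}E_{ij}$ multiplies a monomial by $u_i/u_j$ if it is divisible by $u_j$, and annihilates it otherwise. Its transpose is $\tau_{ji}$. The operator $\pi_i=1-\tau_{ij}\tau_{ji}$ is the projection onto the monomials not divisible by $u_i$. Hence $\pi=\pi_2(1-\pi_1)$ is rational. We claim that
\[\mu_p=\pi_2\,(1-\tau_{13}^{p-1}\tau_{12})^{-1}\,\pi_1\,(1-\tau_{21})^{-1}\,\pi.\]
Both $\tau_{21}$ and $\tau_{13}^{p-1}\tau_{12}$ are nilpotent on each $V_d$, so the inverses are geometric series. The operator $\pi_1(1-\tau_{21})^{-1}$ maps $[a]_d$ to $u_2^au_3^{d-a}$. Then $\pi_2$ selects the term $(\tau_{13}^{p-1}\tau_{12})^a\,u_2^au_3^{d-a}=[pa]_d$. This proves the claim, and transposing the formula shows that $\mu_p^T$ is rational.
\end{proof}

\subsection{A pencil with prescribed singular points}
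Fix a set $S$ and a number field $K$ as in Theorem~\ref{introthm}(b). Let $\Lambda$ be the $\bb{Z}$-span of a $\bb{Q}$-basis of $K$. We enumerate $S$, take minimal polynomials over $K$ and clear denominators. Inserting the polynomial $1$ while we wait, we get a computable sequence of nonzero polynomials $\varphi_0,\varphi_1,\ldots\in\Lambda[c]$ such that $S$ is the union of their sets of roots.

By a \emph{letter} we mean one of the finitely many matrices
\[\begin{pmatrix}1&0\\0&c\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm b&1\end{pmatrix}\quad(b\text{ in the chosen basis of }K).\]
They map $(1,x)^T$ to $(1,cx)^T$ and $(1,x\pm b)^T$, respectively. By Horner's rule we can compute from $s$ a word whose letters, applied one after another, map $(1,0)^T$ to $(1,\varphi_s(c))^T$.

A \emph{register machine} has $k$ registers with values in $\bb{N}$ and a finite set $\ca{Q}$ of states, including an initial state $q_0$ and two terminal states $q_+,q_-$. Each non-terminal state $q$ carries one of the following instructions:
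\begin{enumerate}[(I)]
\item increase register $i$ by one and go to $q'$;
\item if register $i$ is positive, decrease it by one and go to $q'$, and otherwise go to $q''$;
\item print the letter $\omega$ and go to $q'$.
\end{enumerate}
A \emph{configuration} is a state together with the contents of the registers.

\begin{lemma}\label{machine}
There is a register machine with the following properties.
\begin{itemize}
\item Started in $q_0$ with contents $(s,0,\ldots,0)$, it prints the word for $\varphi_s$ and stops in $q_+$ with contents $(s,0,\ldots,0)$.
\item Started in $q_0$ with any other contents, it stops in $q_-$.
\item No run, from any configuration, visits a configuration twice.
\end{itemize}
\end{lemma}
\begin{proof}
The program has three consecutive parts. The first part has no loops. It tests registers $2,\ldots,k$ and goes to $q_-$ if one of them is nonzero. The second part computes and prints the word, and leaves $s$ in the first register. This is possible because register machines compute all computable functions \cite[Chapter 11]{Mi}. We reserve one register as a clock, which is increased after every instruction of the second part and is otherwise not used there. The third part empties registers $2,\ldots,k$ and goes to $q_+$. A run never returns to an earlier part. Along a loop in the second part the clock grows, and along a loop in the third part some register decreases.
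\end{proof}

\begin{prop}\label{pencil}
There are $r\geq1$ and $r\times r$ matrices $A_0,A_1$ over $\ca{E}$ such that:
\begin{itemize}
\item if $c\in\bb{C}\setminus S$, then $A_0-cA_1$ is injective on $V^r$;
\item if $c\in S$, then the dimension of the kernel of $A_0-cA_1$ on $V_d^r$ is unbounded in $d$.
\end{itemize}
\end{prop}
\begin{proof}
Let $p_1=2,p_2,\ldots,p_k$ be the first $k$ primes. Following Minsky, we let an integer $a\geq1$ represent the contents of the registers given by the exponents of $p_1,\ldots,p_k$ in $a$. Define an operator $\Theta(c)$ on $V\otimes\bb{C}^{\ca{Q}}\otimes\bb{C}^2$ as a sum over the non-terminal states $q$. According to the type of its instruction, $q$ contributes
\begin{align*}
\text{(I)}\quad&\mu_{p_i}\otimes e_{q',q}\otimes1,\\
\text{(II)}\quad&\mu_{p_i}^T\otimes e_{q',q}\otimes1+(\pi-\mu_{p_i}\mu_{p_i}^T)\otimes e_{q'',q}\otimes1,\\
\text{(III)}\quad&\pi\otimes e_{q',q}\otimes\omega,
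\end{align*}
where $e_{q',q}$ is a matrix unit. On $[a]_d\otimes q\otimes x$ the operator $\Theta(c)$ performs one step of the machine, applying any printed letter to $x$. It gives zero if $q$ is terminal or if the new value of $a$ exceeds $d$. It annihilates the monomials which are not of the form $[a]_d$. In degree $d$ there are finitely many pairs $(a,q)$ and no run repeats one of them. Hence $\Theta(c)$ is nilpotent in each degree, for every $c\in\bb{C}$.

Let $\iota$ be the column $v\mapsto v\otimes q_0\otimes(1,0)^T$. Let $\varepsilon$ be the row which maps $v\otimes q_+\otimes(x_1,x_2)^T$ to $(x_2-x_1)v$ and vanishes on the other states. Put
\[\Phi(c)=1+\varepsilon(1-\Theta(c))^{-1}\iota=1+\sum_{j\geq0}\varepsilon\,\Theta(c)^j\iota.\]
Suppose that $a=2^sa'$ with $a'$ prime to $p_1\cdots p_k$, and that all values occurring in the run from $(a,q_0)$ are at most $d$. Then Lemma~\ref{machine} gives $\Phi(c)[a]_d=\varphi_s(c)[a]_d$. All other monomials are fixed by $\Phi(c)$. So $\Phi(c)$ is injective for $c\notin S$. If $\varphi_s(c)=0$, then for each $a'$ the monomial $[2^sa']_d$ lies in the kernel for all large $d$. In this case the dimensions of the kernels are unbounded.

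It remains to pass to differential operators. In each degree, the kernel of $\Phi(c)$ is isomorphic to the kernel of the square matrix
\[\begin{pmatrix}1-\Theta(c)&-\iota\\\varepsilon&1\end{pmatrix}=\Psi_0-c\Psi_1.\]
The matrices $\Psi_0,\Psi_1$ are rational by Lemmas~\ref{closure} and~\ref{mu}. Applying the definition to the matrix obtained by placing $\Psi_0$ above $\Psi_1$, we get $\Psi_i=F_iG^{-1}F'$ with common $G$ and $F'$. Now take
\[A_0-cA_1=\begin{pmatrix}G&-F'\\F_0-cF_1&0\end{pmatrix}.\]
In each degree its kernel is isomorphic to that of $\Psi_0-c\Psi_1$.
\end{proof}

\section{Construction of the modules}

\subsection{Preliminaries}
Let $\g$ be semisimple with $N\geq3$ positive roots. In particular its rank is at least two. Let $X$ be the flag variety, so that $\dim X=N$. The anticanonical bundle $L$ is very ample and the tangent bundle $T_X$ is globally generated. The fundamental weights $\varpi_i$ form a basis of $\operatorname{Pic}(X)$ and of $H^2(X,\bb{C})$, and the class of $L$ is $2\sum_i\varpi_i$. All objects chosen in this section are defined over $\Qb$. This is compatible with general choices, since algebraic points are Zariski dense in affine space.

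Fix $\lambda=\sum_i\lambda_i\varpi_i$, where the $\lambda_i$ are algebraic and $1,\lambda_1,\lambda_2,\ldots$ are linearly independent over $\bb{Q}$. Let $\D$ be the sheaf of differential operators on $X$ twisted by $\lambda$, and let $\D_j$ be its subsheaf of operators of order at most $j$. We use the following standard facts, see \cite{HTT}.
\begin{itemize}
\item Since $\lambda$ is not integral on any coroot, taking global sections is an equivalence from quasi-coherent $\D$-modules to $\g$-modules with a fixed central character. The algebra $\Gamma(X,\D)$ is the corresponding quotient of $\ca{U}(\g)$. This holds over $\Qb$ as well as over $\bb{C}$ (Beilinson and Bernstein \cite{BB}).
\item Each irreducible component of the characteristic variety of a coherent $\D$-module is involutive, that is, its ideal is closed under the Poisson bracket (Gabber \cite{Ga}). If the characteristic variety lies in the zero section, then the module is locally free of finite rank over $\ca{O}$.
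\item A $\D$-module supported at a point $o$ is a direct sum of copies of the simple module $\D/\D\m_o$, whose endomorphisms are scalars (Kashiwara).
\end{itemize}

We begin by choosing coordinates on an open subset of $X$. Put $\nu=N-1\geq2$, and let $Y=\bb{C}^*\times\bb{C}^\nu$ with coordinates $y,z_1,\ldots,z_\nu$.

\begin{lemma}\label{divisor}
There is a nonzero section $h$ of a positive power $L^e$, with zero set $H$ and affine complement $X'=X\setminus H$, such that:
\begin{enumerate}[(a)]
\item there is an \'etale map $f:X'\to Y$, and the rational function $y\circ f$ has a simple zero along some prime divisor of $X$;
\item no nonzero $\D|_{X'}$-module is coherent over $\ca{O}_{X'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose general sections $s_0,\ldots,s_N$ of $L^3$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, the zero divisors of $s_0$ and $s_1$ are distinct, smooth and irreducible. The bundle of $1$-jets of $L^3$ has rank $N+1$. The determinant of the jets of $s_0,\ldots,s_N$ is a section $J$ of $L^{3N+2}$. We claim that its zero set is irreducible.

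The sections of $L^3$ realize arbitrary $1$-jets at any two distinct points simultaneously. In particular they generate the jet bundle, so the jets of $s_0,\ldots,s_{N-1}$ are linearly independent outside a closed set of codimension at least two. On the complement of that set, the linear system obtained by varying $s_N$ in $J$ has no base points and separates points. Its general member is irreducible by Bertini's theorem, which proves the claim.

Put $h=s_0s_1J$ and $f=(s_1/s_0,\ldots,s_N/s_0)$. Where $s_0\neq0$, the Jacobian of $f$ vanishes exactly where $J$ does, so (a) holds. Note that the class of each irreducible component of $H$ is a rational multiple of the class of $L$.

Suppose that a module as in (b) exists. It is a vector bundle of some rank $j>0$, with local flat connections which differ on overlaps by the scalar forms $\sum_i\lambda_i\,d\log g_i$. Here the $g_i$ are transition functions of the line bundles $\varpi_i$. Taking traces, we see that the first Chern class of its determinant equals $\pm j\lambda$ in $H^2(X',\bb{C})$. Every line bundle on $X'$ extends to $X$, and the kernel of $H^2(X,\bb{C})\to H^2(X',\bb{C})$ is spanned by the classes of the components of $H$. Hence $j\lambda\in\operatorname{Pic}(X)+\bb{C}\sum_i\varpi_i$. This gives $j(\lambda_1-\lambda_2)\in\bb{Z}$, a contradiction.
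\end{proof}

\subsection{A simple module on $X'$}
Consider the following vector fields on $Y$, which are linearly independent at every point:
\[\xi_0=y\frac{\partial}{\partial y}+\sum_{i=1}^{\nu-1}z_{i+1}\frac{\partial}{\partial z_i}+yz_1\frac{\partial}{\partial z_\nu},\qquad\xi_1=\frac{\partial}{\partial z_\nu}.\]
We also regard them as functions on $T^*Y$, and we pull them back along \'etale maps without changing notation. We need a theorem of Katz \cite{Ka}, see also \cite[Sections 6 and 13]{FG}: for $\nu\geq2$, the differential Galois group of $(y\,d/dy)^\nu-y$ over $\bb{C}(y)$ is $SL_\nu$ if $\nu$ is odd and $Sp_\nu$ if $\nu$ is even. Both groups are connected, semisimple and transitive on $\bb{C}^\nu\setminus\{0\}$.

\begin{lemma}\label{minimal}
Let $\kappa\geq2$ and $\sigma=\xi_0^\kappa-y\xi_1^\kappa$. The divisor $\Sigma$ of $\sigma$ in $T^*X'$ is reduced and irreducible. The only irreducible involutive closed subvariety properly contained in $\Sigma$ is the zero section.
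\end{lemma}
\begin{proof}
The function $\sigma$ does not vanish identically on any cotangent space. It is irreducible as a polynomial over $\bb{C}(X)$ by Lemma~\ref{divisor}(a) and Eisenstein's criterion. This proves the first statement.

Let $W\subsetneq\Sigma$ be irreducible and involutive, so that $\dim W<2N-1$. \'Etale maps induce symplectic \'etale maps of cotangent bundles. We may therefore replace $W$ by the closure of its image in $T^*Y$, and then by a component of the preimage on the cover $w^\kappa=y$. On this cover $\sigma$ is the product of the functions $\xi_0-\epsilon w\xi_1$ with $\epsilon^\kappa=1$. After renaming $\epsilon w$ as $w$, we may assume that $\xi=\xi_0-w\xi_1$ vanishes on $W$. Then $W$ is invariant under the Hamiltonian vector field of $\xi$.

Let $\zeta_i$ be the fibre coordinate dual to $z_i$. The hypersurface $\xi=0$ has coordinate ring $\bb{C}[w^{\pm1},z,\zeta]$. On this ring the Hamiltonian vector field is the derivation $\theta$ given by
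\[\theta w=w/\kappa,\qquad\theta z=Cz-we_\nu,\qquad\theta\zeta=-C^T\zeta,\]
where $C$ is the companion matrix of $\theta^\nu-y$ and $e_\nu$ is the last standard basis vector. The prime ideal $\mathfrak{p}$ of $W$ in this ring is $\theta$-stable. It meets $\bb{C}[w^{\pm1}]$ trivially, since $\theta w$ is a unit.

Put $F=\bb{C}(w)$. Let $\widetilde F$ be the Picard-Vessiot extension of $F$ for the inhomogeneous system $\theta z=Cz-we_\nu$, and let $G$ be its Galois group. It acts faithfully by affine transformations on the $\nu$-dimensional affine space of solutions. Its linear part is the Galois group of $\theta^\nu-y$ over $F$. This has finite index in the connected group given by Katz's theorem, so it is equal to that group.

We claim that $G$ contains all translations. Its translations form a subspace stable under the linear part, so otherwise it contains none. Then $G$ is reductive and has a fixed point. This means that the equation
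\[\theta^\nu u=w^\kappa u-w\]
has a solution $u\in F$. Such a solution is nonzero and has no poles in $\bb{C}^*$, so it is a Laurent polynomial. Comparing the highest terms shows that its highest exponent is $1-\kappa$. Thus its lowest exponent $j$ is negative. But then $\theta^\nu u$ contains $w^j$, while the right hand side does not. This proves the claim.

Choose a solution $z^0$ of the inhomogeneous system and a fundamental matrix $\Phi$ of the homogeneous one, both over $\widetilde F$. Define new variables by $z=z^0+\Phi a$ and $\zeta=(\Phi^T)^{-1}b$. Then $\theta a=\theta b=0$ and $\widetilde F[z,\zeta]=\widetilde F\otimes_{\bb{C}}\bb{C}[a,b]$. Every $\theta$-stable ideal of this ring is generated by its intersection with $\bb{C}[a,b]$, see \cite[Section 1.4]{PS}. The ideal generated by $\mathfrak{p}$ is proper and is stable under both $\theta$ and $G$. Hence it is defined by a nonempty $G$-stable closed subset of the $(a,b)$-space.

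The group $G$ acts on $a$ by its affine action and on $b$ by the dual of the linear part. It therefore has just two orbits, namely $\{b=0\}$ and its complement. Since $\dim W<2N-1$, we conclude that $W$ is given by $\zeta=0$. Together with $\xi=0$ this defines the zero section.
\end{proof}

For integers $r\geq1$ and $\ell\geq2$, define an $r\times r$ matrix of functions on $T^*X'$ by
\[\beta=\xi_0^\ell\,I-\xi_1^\ell\,(e_{1,2}+\cdots+e_{r-1,r}+y\,e_{r,1}).\]
Its determinant is the function $\sigma$ of Lemma~\ref{minimal} with $\kappa=r\ell$.

\begin{prop}\label{open}
Let $P$ be an $r\times r$ matrix over $\Gamma(X',\D_\ell)$ whose matrix of symbols of order $\ell$ is $\beta$. Then $\M=\D^r/\D^rP$ is a simple $\D$-module on $X'$, and its support is all of $X'$.
\end{prop}
\begin{proof}
Since $\det\beta\neq0$, the symbol of $vP$ is the symbol of $v$ times $\beta$, for every row $v$. Hence $\gr\M$ is the cokernel of $\beta$. This cokernel has projective dimension one over the regular ring $\ca{O}(T^*X')$ and is annihilated by $\sigma$. So its only associated prime is $(\sigma)$, and its length at this prime is the order of vanishing of $\det\beta$, which is one. In particular $\M$ has full support.

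Let $\M'\subset\M$ be a nonzero submodule with the induced filtration. Then $\gr\M'$ coincides with $\gr\M$ at the generic point of $\Sigma$. Thus the characteristic variety of $\M/\M'$ is properly contained in $\Sigma$. By Gabber's theorem and Lemma~\ref{minimal} it lies in the zero section. So $\M/\M'$ is coherent over $\ca{O}_{X'}$, and it vanishes by Lemma~\ref{divisor}(b).
\end{proof}

\subsection{A vector field along $H$}
Fix a point $o\in H$. A section $t$ of $L^a\otimes T_X$ is locally a vector field, defined up to a unit. We say that $t$ is \emph{tangent} to an irreducible closed set $Z$ if it preserves the maximal ideal of the local ring of $X$ at the generic point of $Z$. For a point $Z$ this means that $t$ vanishes there.

\begin{lemma}\label{field}
For every $a\geq N+1$ there is a section $t$ of $L^a\otimes T_X$, vanishing to order at least two at $o$, which is not tangent to any irreducible closed subset $Z\subset H$ other than $\{o\}$.
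\end{lemma}
\begin{proof}
Let $\ca{T}$ be the space of sections vanishing to order at least two at $o$. It maps onto the $(N-1)$-jets at each point $x\neq o$. Indeed, the sections of $L^{N-1}\otimes T_X$ do so, and we can multiply them by a power of a section of $L$ which vanishes at $o$ but not at $x$.

By noetherian induction, $H$ is a finite union of locally closed sets of the following kind. Each lies in an affine open set on which $L$ is trivial, and inside the zero set of a function $g$ on that open set with $dg$ nowhere zero. Fix one such $g$ and a point $x\neq o$ with $g(x)=0$. Consider the conditions
\begin{equation}\label{jets}
(t^jg)(x)=0,\qquad j=1,\ldots,N.
\end{equation}
We claim that they define a subset of codimension at least $N$ in $\ca{T}$. This is clear for the part where $t(x)=0$. Suppose that $v=t(x)\neq0$, and use local coordinates of which $g$ is the first. Let $t_1$ be the first component of $t$. Then $(t^jg)(x)$ is the sum of $(\partial_v^{j-1}t_1)(x)$ and a polynomial in the derivatives of $t$ at $x$ of order at most $j-2$. So the $j$-th condition is a nontrivial affine condition on the derivatives of order $j-1$. This proves the claim.

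Since the zero set of $g$ has dimension $N-1$, a general $t\in\ca{T}$ satisfies \eqref{jets} at no point $x\neq o$ of this zero set. The same then holds for all of the finitely many functions $g$. If $t$ were tangent to $Z\subset H$, then one of these $g$, and hence every $t^jg$, would vanish on a dense open subset of $Z$. This forces $Z=\{o\}$.
\end{proof}

\subsection{The main result}
Let $S$ be as in Theorem~\ref{introthm}(b), and let $r,A_0,A_1$ be given by Proposition~\ref{pencil}. Choose a big cell $\Omega\simeq\bb{C}^N$ with coordinates $x_1,\ldots,x_N$ centered at $o$. It is the set where a section $s_\Omega$ of $L$ does not vanish, and $\Gamma(\Omega,\D)$ is the $N$-th Weyl algebra. We identify
\[\delta=\D/\D\m_o=V\otimes\bb{C}[u_4,\ldots,u_N],\]
where $\partial_i$ acts as $u_i$ and $x_i$ acts as $-\partial/\partial u_i$. Using $E_{ij}=-\partial_ix_j$ we regard $A_0,A_1$ as matrices over $\Gamma(\Omega,\D)$.

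Choose $m\geq1$ larger than the orders of all entries of $A_0$ and $A_1$, and put $\ell=m+1$. Since $X'$ is affine, there is a matrix $B$ over $\Gamma(X',\D_\ell)$ with symbol $\beta$. Let $a$ be a large multiple of $e$, put $k=am$, and choose $t$ as in Lemma~\ref{field}. We form $L^k\otimes\D$ using left multiplication by functions on $\D$. For $a$ large enough the following three statements hold.
\begin{itemize}
\item The matrices $s_\Omega^k\otimes A_i$ extend to matrices $\widetilde A_i$ of global sections of $L^k\otimes\D_{m-1}$.
\item There is a global section $T$ of $L^k\otimes\m_o^{m+1}\D_m$ with symbol $t^m$.
\item The matrix $h^{k/e}\otimes B$ extends to a matrix $\widetilde B$ of global sections which locally lie in $h^{\ell+1}\D_\ell$.
\end{itemize}
The first and the third statement amount to clearing denominators. For the second, note that $t^m$ vanishes to order at least $2m\geq m+1$ at $o$, and that $H^1(X,L^k\otimes\m_o^{m+1}\D_{m-1})=0$ for large $k$ by Serre's theorem. Now put
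\[P_c=\widetilde A_0-c\widetilde A_1+T\,I+\widetilde B,\qquad c\in\bb{C}.\]
This matrix defines a homomorphism of $\D$-modules $(\D\otimes_{\ca{O}}L^{-k})^r\to\D^r$. Let $\M_c$ be its cokernel. After choosing a local trivialization of $L$ we regard $P_c$ as a matrix over $\D$, and then $\M_c=\D^r/\D^rP_c$.

On $X'$ the dominant term of $P_c$ is $\widetilde B$. We shall see that it is $T$ along $H\setminus\{o\}$, and $\widetilde A_0-c\widetilde A_1$ at $o$. To make this precise, let $\m$ be the maximal ideal of the local ring of $X$ at the generic point of an irreducible closed set $Z$, and let $\D_Z$ be the stalk of $\D$ at that point. Call a left or right $\D_Z$-module $W$ \emph{torsion} if each of its elements is annihilated by a power of $\m$. Let $W_i$ be the subspace annihilated by $\m^{i+1}$, with $W_i=0$ for $i<0$. An operator of order at most $j$ maps $W_i$ into $W_{i+j}$, and $\m$ maps $W_i$ into $W_{i-1}$. In particular, when $Z\subset H$, the entries of $\widetilde B$ map $W_i$ into $W_{i-1}$.

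\begin{lemma}\label{inj}
Let $Z\subset H$ be irreducible and closed, with $Z\neq\{o\}$, and let $W$ be a torsion left or right $\D_Z$-module. Then $P_c$ acts injectively on $W^r$, viewed as columns or rows, respectively.
\end{lemma}
\begin{proof}
We treat left modules. For right modules all products are read in the opposite order. Let $0\neq v\in W^r$, and let $i\geq0$ be minimal with $v\in W_i^r$. Choose a finite dimensional complex subspace of $\m$ which generates $\m$. By polarization, the $i$-th powers of its elements generate $\m^i$. So $g^iv\neq0$ for a general element $g$ of this subspace. Since $t$ is not tangent to $Z$, the function $t(g)$ is a unit for general $g$. Fix $g$ with both properties.

We have $(P_c-T\,I)v\in W_{i+m-1}^r$, and this is annihilated by $g^{i+m}$. Furthermore,
\[g^{i+m}T=\sum_j\binom{i+m}{j}(\operatorname{ad}g)^j(T)\,g^{i+m-j}.\]
The terms with $j>m$ are zero, and those with $j<m$ annihilate $v$. Since $T$ has symbol $t^m$, we obtain
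\[g^{i+m}P_cv=(-1)^m\,m!\binom{i+m}{m}\,t(g)^m\,g^iv\neq0.\qedhere\]
\end{proof}

\begin{cor}\label{boundary}
The module $\M_c$ has no nonzero submodule supported on $H$. Every quotient of $\M_c$ which is supported on $H$ is supported at $o$.
\end{cor}
\begin{proof}
Suppose that a nonzero submodule is supported on $H$. The local rings of $X$ are factorial. So at some point $x$ there is a nonzero germ of $\M_c$ annihilated by a prime factor $g\in\ca{O}_x$ of $h$. Represent this germ by $u\in\D_x^r$, where $\D_x$ is the stalk. Then $gu=vP_c$ for some $v\in\D_x^r$.

Let $Z$ be the component of $H$ defined by $g$. Under left multiplication, $\D_x/g\D_x$ is free over the domain $\ca{O}_x/(g)$. It therefore embeds into $\D_Z/g\D_Z$, which is a torsion right $\D_Z$-module. The class of $v$ is annihilated by $P_c$, so it is zero by Lemma~\ref{inj}. Thus $v=gv'$ with $v'\in\D_x^r$. Cancelling $g$ gives $u=v'P_c$, so the germ was zero after all.

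Now consider a quotient supported on $H$, and let $Z$ be an irreducible component of its support. Its stalk $W$ at the generic point of $Z$ is a nonzero torsion module. The images of the standard generators form a nonzero column $v\in W^r$ with $P_cv=0$. By Lemma~\ref{inj} we must have $Z=\{o\}$.
\end{proof}

\begin{lemma}\label{point}
The space $\Hom_\D(\M_c,\delta)$ is zero for $c\notin S$ and infinite dimensional for $c\in S$.
\end{lemma}
\begin{proof}
This space is the kernel of $P_c$ on $\delta^r$. We trivialize $L$ by $s_\Omega$. The subspace $\delta_d$ annihilated by $\m_o^{d+1}$ consists of the polynomials of degree at most $d$. Both $T$ and $\widetilde B$ map $\delta_d^r$ into $\delta_{d-1}^r$. Hence $P_c$ preserves $\delta_d^r$ and acts on $\delta_d^r/\delta_{d-1}^r$ as $A_0-cA_1$. This last action is a direct sum of actions on spaces $V_j^r$, one of which is $V_d^r$.

If $c\notin S$, then $P_c$ is injective on all these quotients by Proposition~\ref{pencil}, and hence on $\delta^r$. Let $c\in S$. On the finite dimensional space $\delta_d^r$ the kernel and the cokernel of $P_c$ have the same dimension. The cokernel maps onto the cokernel of $A_0-cA_1$ on $V_d^r$, whose dimension is unbounded by Proposition~\ref{pencil}.
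\end{proof}

\begin{thm}\label{mainthm}
The $\D$-module $\M_c$ is simple for $c\in\bb{C}\setminus S$, and it has infinite length for $c\in S$.
\end{thm}
\begin{proof}
A module of finite length has a finite dimensional space of homomorphisms to $\delta$. So the second statement follows from Lemma~\ref{point}.

Let $c\notin S$. On $X'$ we trivialize $L^k$ by $h^{k/e}$. Then $P_c$ has order $\ell$ and symbol $\beta$, so $\M_c|_{X'}$ is simple by Proposition~\ref{open}. Let $\M'$ be a nonzero submodule of $\M_c$. By Corollary~\ref{boundary} its restriction to $X'$ is nonzero, and is thus equal to $\M_c|_{X'}$. Hence $\M_c/\M'$ is supported on $H$, and so at $o$ by the same corollary. It is then a direct sum of copies of $\delta$, and it is zero by Lemma~\ref{point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm}]
Assume (b) and put $M_c=\Gamma(X,\M_c)$. By the Beilinson-Bernstein equivalence over $\Qb$, there is a surjection $\D^s\to(\D\otimes L^{-k})^r$ defined over $\Qb$. Composing it with $P_c$ presents $\M_c$ as the cokernel of a matrix over $\Gamma(X,\D)$ which is affine in $c$. We take global sections, lift the entries to $\ca{U}(\g)$, and add the finitely many relations which fix the central character. This shows that $(M_c)$ is a pencil. By Theorem~\ref{mainthm} it has all the stated properties.

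Assume (a). Then $S$ is recursively enumerable by Lemma~\ref{basic}(b). Let $K$ be a number field containing the coefficients of $R_0$ and $R_1$. For $c\in\Qb$, each $\gamma\in\operatorname{Gal}(\Qb/K)$ induces a semilinear bijection between the $\Qb$-forms of $M_c$ and $M_{\gamma(c)}$ which preserves submodules. So $S$ is stable by Lemma~\ref{basic}(a).
\end{proof}

\section{Consequences}

\subsection{Recognizing and listing simple modules}
The positive half of Theorem~\ref{dichotomy} is an effective counterpart of Block's classification. We include a short proof.

\begin{prop}\label{sl2}
Condition (iii) of Theorem~\ref{dichotomy} holds for $\mathfrak{sl}_2$.
\end{prop}
\begin{proof}
By Lemma~\ref{basic}(a) we may work over $\Qb$. The finite dimensional simple modules can be listed, so let $M$ be simple and infinite dimensional. The Casimir element acts by a scalar. The corresponding quotient of $\ca{U}(\mathfrak{sl}_2)$ is a domain but not a division ring, and its associated graded ring is the coordinate ring of the irreducible nilpotent cone. Since $M$ is a proper quotient of this domain, its associated variety is a finite union of lines in the cone.

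Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e$ outside these lines. As a linear function given by the Killing form, $e$ vanishes on the cone only along its own line. Hence $M$ is finitely generated over $\Qb[e]$. Its $\Qb[e]$-torsion is a finite dimensional submodule, because $\operatorname{ad}e$ is nilpotent. So $M$ is free of finite rank over $\Qb[e]$.

A module structure on $\Qb[e]^r$ is determined by the two polynomial matrices which express $hv_i$ and $fv_i$ in the standard basis $v_1,\ldots,v_r$. Indeed, for $p\in\Qb[e]$ we have
\[h(pv_i)=p\,hv_i+2ep'v_i,\qquad f(pv_i)=p\,fv_i-p'\,hv_i-ep''v_i.\]
We enumerate all triples and all pairs of matrices. We keep those for which these differential operators satisfy the relations of $\mathfrak{sl}_2$ and the Casimir element is a scalar. This is a finite check, and the two matrices give a presentation of the resulting module $M$.

It remains to decide whether such an $M$ is simple. Put $\widehat M=\Qb(e)\otimes_{\Qb[e]}M$. The Casimir relation expresses $f$ on $\widehat M$ through $e^{-1}$ and $h$. Hence every $h$-stable $\Qb(e)$-subspace of $\widehat M$ meets $M$ in a submodule. Moreover, a submodule of full rank has finite codimension. So $M$ is simple if and only if the differential module $(\widehat M,h)$ is irreducible and $M$ has no finite dimensional simple quotient. The first condition is decidable, see \cite[Section 4.2]{PS}. For the second, the Casimir eigenvalue leaves at most one candidate, and homomorphisms to it are computed by linear algebra.
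\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Proposition~\ref{sl2} shows that (i) implies (iii). Assume (iii) and let $R$ be given. By Lemma~\ref{basic} we can search in parallel for a witness that $M(R)$ is not simple and for an isomorphism between $M(R)$ and a module on the list. Exactly one search succeeds, so (ii) holds. Finally, if $\g\not\simeq\mathfrak{sl}_2$, then $\g$ has at least three positive roots. Apply Theorem~\ref{introthm} to a set $S\subset\bb{N}$ which is recursively enumerable but not recursive. An algorithm as in (ii) would decide membership in $S$, so (ii) fails.
\end{proof}

The same pencil shows that no algorithm decides whether a module $M(R)$ has finite length when $\g\not\simeq\mathfrak{sl}_2$.

\begin{rmk}\label{param}
Suppose that an algorithm lists families of presentations depending polynomially on complex parameters, each with a test which decides for algebraic values of the parameters whether the module is simple. If $\g\not\simeq\mathfrak{sl}_2$, then some simple module $M(R)$ is not isomorphic to any member of any of the families. Indeed, as in the proof of Lemma~\ref{basic}(a), a module $M(R)$ which occurs for complex values of the parameters also occurs for algebraic ones. So otherwise the members with algebraic parameters which pass the test would form a list as in Theorem~\ref{dichotomy}(iii).
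\end{rmk}

\subsection{Generalized Whittaker modules and Weyl algebras}
As in \cite{Ni}, we divide $\mathfrak{gl}_{2n}$ into blocks $\left(\begin{smallmatrix}\ca{A}&\ca{B}\\\ca{C}&\ca{D}\end{smallmatrix}\right)$ of size $n\times n$, and we put $b_{ij}=e_{i,n+j}$. A $\mathfrak{gl}_n$-module $M$ becomes an $(\ca{A}+\ca{C}+\ca{D})$-module when $\ca{D}\simeq\mathfrak{gl}_n$ acts in the given way and $\ca{A}+\ca{C}$ acts by zero. The induced $\mathfrak{gl}_{2n}$-module is $\bb{C}[b_{ij}]\otimes M$. The action on it is given by a homomorphism
\[\ca{U}(\mathfrak{gl}_{2n})\to\ca{W}\otimes\ca{U}(\mathfrak{gl}_n)\]
which does not depend on $M$, where $\ca{W}$ is the Weyl algebra in the variables $b_{ij}$. Writing $\partial_{ij}=\partial/\partial b_{ij}$, we have
\[e_{i,n+j}\mapsto b_{ij},\qquad e_{i,j}\mapsto\sum_kb_{ik}\partial_{jk},\qquad e_{n+i,n+j}\mapsto-\sum_kb_{kj}\partial_{ki}+1\otimes e_{i,j}.\]
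For an invertible matrix $Q=(q_{ij})$ let $\Delta_Q=\ca{W}/\sum_{i,j}\ca{W}(b_{ij}-q_{ij})$. The homomorphism above turns $W_Q(M)=\Delta_Q\otimes M$ into a $\mathfrak{gl}_{2n}$-module on which every $b_{ij}-q_{ij}$ is locally nilpotent. When $\dim M=1$, its restriction to $\ca{A}+\ca{B}$ is the module $M_Q$ of \cite{Ni}. The next lemma is an elementary relative of Skryabin's equivalence \cite{Sk}.

\begin{lemma}\label{whittaker}
The submodules of $W_Q(M)$ are precisely the $W_Q(M')$, where $M'$ is a submodule of $M$.
\end{lemma}
\begin{proof}
The element $\det(b_{ij})$ acts locally finitely with the single eigenvalue $\det Q\neq0$. So its inverse preserves every $\ca{B}$-stable subspace. By Cramer's rule, the operators $\partial_{jk}$ can be expressed through this inverse and the images of $\ca{A}$ and $\ca{B}$. Hence every submodule is $\ca{W}$-stable. Since $\Delta_Q$ is simple with scalar endomorphisms, the submodule equals $\Delta_Q\otimes M'$ for a subspace $M'$. The formula for $e_{n+i,n+j}$ shows that $M'$ is $\mathfrak{gl}_n$-stable. The converse is clear.
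\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor}]
Let $(M_c)$ be a pencil of $\mathfrak{sl}_n$-modules with reducibility set $S$. Letting the center act by zero, we view it as a pencil $M(R_0-cR_1)$ of $\mathfrak{gl}_n$-modules. By Lemma~\ref{whittaker}, the module $W_Q(M_c)$ is simple exactly when $c\notin S$.

We check that these modules form a pencil. By the same lemma, $W_Q(\ca{U}(\mathfrak{gl}_n))$ is generated by $v=1\otimes1$. The annihilator of $v$ is a finitely generated left ideal defined over $\Qb$. For each entry $x$ of $R_0$ or $R_1$, choose $\widetilde x\in\ca{U}(\mathfrak{gl}_{2n})$ over $\Qb$ with $\widetilde xv=1\otimes x$. The functor $W_Q$ is exact. So $W_Q(M_c)$ is presented by $r$ copies of the relations for $v$ together with the rows of $\widetilde R_0-c\widetilde R_1$.

For the Weyl algebra, apply Section 3 to $\g=\mathfrak{sl}_2^{\oplus n}$, so that $N=n$. The restrictions $\M_c|_\Omega$ form a pencil of modules over the $n$-th Weyl algebra, and they are nonzero by Proposition~\ref{open}. For $c\notin S$ they are simple, being nonzero restrictions of simple modules to an open set. For $c\in S$ they have infinite length by Lemma~\ref{point}.
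\end{proof}

\end{document}
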